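\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\title[A break point for the Dirichlet condition]{A break point for the Dirichlet condition in the fractional KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Superlinear gradient terms, Nonexistence of solutions, Loss of boundary conditions.}

\begin{document}

\maketitle

\hrule

\begin{abstract}
We study nonnegative solutions to
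\[
u_t+\fl u=|\nabla u|^q+\lambda f\quad\text{in }\Omega\times(0,T),\qquad u=0\quad\text{outside }\Omega,
\]
and to its stationary version, where $\Omega$ is a bounded smooth domain, $0<s<1$ and $q>1$. Solutions were known to exist for suitable data if $q<\frac{s}{1-s}$, and not to exist if $q>\frac{1}{1-s}$. We close the gap. If $q\geq\frac{s}{1-s}$, endpoint included, then no nontrivial nonnegative data admit a solution, on any time interval. In fact, every nontrivial supersolution is bounded away from zero up to the boundary, and we find the optimal size of this bound. We also show that large data lose the boundary condition for every $q>2s$.
\end{abstract}

\hrule

\section{Introduction}\label{sec:intro}

The subject of this work is the fractional Kardar--Parisi--Zhang (KPZ) problem
\begin{equation}\label{P}\tag{$P_\lambda$}
\begin{cases}
u_t+\fl u=|\nabla u|^q+\lambda f(x,t),\quad u\geq 0&\text{in }\Omega\times(0,T),\\
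u=0&\text{in }(\re^N\setminus\Omega)\times(0,T),\\
u(\cdot,0)=\lambda u_0&\text{in }\Omega,
\end{cases}
\end{equation}
together with its stationary counterpart
\begin{equation}\label{S}\tag{$S_\lambda$}
\begin{cases}
\fl u=|\nabla u|^q+\lambda f(x),\quad u\geq 0&\text{in }\Omega,\\
u=0&\text{in }\re^N\setminus\Omega.
\end{cases}
\end{equation}
The data $f$ and $u_0$ are nonnegative, and $\lambda>0$ measures their size. A solution has to vanish on $\partial\Omega$, either continuously or in the sense of $W_0^{1,1}(\Omega)$ (see Definition \ref{def:sol}). We ask for which exponents $q$ these problems have any solution at all.

\smallskip

For the Laplacian there is no restriction: small smooth data give classical solutions for every $q>1$. If $q>2$, large data lead to a gradient blow-up on the boundary. The solution can then be continued in the viscosity sense \cite{BD}, and it may detach from its boundary values \cite{PS}.

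\smallskip

The nonlocal case is different, because a positive supersolution of $\fl$ is at least of the order of $\delta^s$, where $\delta$ is the distance to $\partial\Omega$. Problem \eqref{S} was studied by Abdellaoui and Peral \cite{AP}, and problem \eqref{P} by Abdellaoui, Peral, Primo and Soria \cite{APPS}. For $\frac12<s<1$, the latter authors prove existence for suitable data if $q<\frac{s}{1-s}$, and nonexistence if $q>\frac{1}{1-s}$. The second exponent comes from Hardy's inequality, which prevents a function larger than $c\,\delta^s$ from belonging to $W_0^{1,q}(\Omega)$ when $q(1-s)\geq1$. This leaves open the interval
\begin{equation}\label{gap}
\frac{s}{1-s}\leq q\leq\frac{1}{1-s},
\end{equation}
and we know of no later work that decides it.

\smallskip

A parallel line of research uses viscosity solutions. Conditions which guarantee that the boundary values are attained are given in \cite{BCI}. For dominating gradient terms, Barles and Topp \cite{BT} solve the problem with a generalized Dirichlet condition. Quaas and Rodr\'iguez \cite{QR} show that the boundary values of this solution are attained for a short time, and are later lost if the initial datum is large. They work in the range $s+1<q<\frac{s}{1-s}$, so their results stop at the same exponent as those of \cite{APPS}.

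\smallskip

We will show that $\frac{s}{1-s}$ is the true break point. Our hypotheses are the following:
\begin{equation}\label{H}\tag{H}
\left\{
\begin{array}{l}
N\geq 2,\quad 0<s<1,\quad q>1,\quad 0<T<\infty,\\
\Omega\subset\re^N\text{ is bounded and is a union of open balls of a fixed radius }3R>0.
\end{array}
\right.
\end{equation}
Every bounded domain of class $C^{1,1}$ is admissible. For the data we assume that
\begin{equation}\label{D}\tag{D}
0\leq f\in L^1_{\rm loc}(\Omega\times[0,T)),\qquad 0\leq u_0\in L^1_{\rm loc}(\Omega),\qquad (f,u_0)\not\equiv(0,0).
\end{equation}
For \eqref{S}, condition \eqref{D} means $0\lneqq f\in L^1_{\rm loc}(\Omega)$. Our main result is this.

\begin{theorem}\label{thm:main}
Assume \eqref{H} and \eqref{D}, and let $q\geq\frac{s}{1-s}$. Then neither \eqref{P} nor \eqref{S} has a solution, for any $\lambda>0$.
\end{theorem}

Thus the whole interval \eqref{gap} belongs to the nonexistence range, however small and smooth the data and however short the time interval. If $s\leq\frac12$, the theorem covers every $q>1$.

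\smallskip

Theorem \ref{thm:main} follows from a property of all nonnegative solutions to the inequality
\begin{equation}\label{ineq}
u_t+\fl u\geq|\nabla u|^q\quad\text{in }\Omega\times(0,T),
\end{equation}
which we call \emph{supersolutions}. No boundary condition is imposed on them. Fix $0<t_1<t_2<T$ and measure the size of $u$ by
\[
M(u)=\int_0^{t_1}\!\!\int_{\re^N}\frac{u(x,t)}{(1+|x|)^{N+2s}}\,dx\,dt.
\]

\begin{theorem}\label{thm:lower}
Assume \eqref{H}, and let $q\geq\frac{s}{1-s}$. There is a constant $C>0$, depending only on $N,s,q,\Omega,t_1,t_2,T$, with the following property. If $u$ is a supersolution and $m=\min\{1,M(u)\}>0$, then a.e.\ in $\Omega\times(t_2,T)$
\[
u\geq
\begin{cases}
C^{-1}\,m^{\frac{q-2s}{q(1-s)-s}}&\text{if }q>\frac{s}{1-s},\\[1mm]
\exp\left(-C\,m^{1-q}\right)&\text{if }q=\frac{s}{1-s}.
\end{cases}
\]
\end{theorem}

In other words, the Dirichlet condition is lost at once, and at every point of the boundary. Both rates are optimal (Proposition \ref{prop:optimal}). For smaller exponents, the same loss occurs for large data.

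\begin{theorem}\label{thm:large}
Assume \eqref{H}, and let $q>2s$. There is a constant $C>0$, with the same dependence as above, such that every supersolution satisfies
\[
u\geq C^{-1}M(u)-C\quad\text{a.e.\ in }\Omega\times(t_2,T).
\]
If \eqref{D} holds too, then \eqref{P} and \eqref{S} have no solution for $\lambda$ large enough.
\end{theorem}

The estimate fails for $q\leq 2s$ (Proposition \ref{prop:optimal} again). The estimates in both theorems are also valid for viscosity supersolutions. Hence the loss of boundary conditions for large data found in \cite{QR} extends to all $q>2s$, and takes place on the whole boundary.

\smallskip

The proofs adapt the scheme that L\'opez-Mart\'inez \cite[Section 3.1]{LM}, following Souplet \cite{So}, used to estimate supersolutions of local elliptic problems with a superlinear gradient term. It has three steps:
\begin{enumerate}
\item Testing against a bump function, as in \cite{AlP}, gives a universal local bound on $u$.
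\item The quantitative Hopf lemma of Brezis and Cabr\'e \cite{BC} converts it into a weighted bound on the gradient term.
\item A weighted Hardy inequality turns the latter into a better bound on $u$.
\end{enumerate}
In \cite{LM} this is done once, at the scale of $\Omega$, and the outcome starts a bootstrap. We do it at all the scales around one boundary point, by letting the bump function shrink to that point as time goes on. If $u$ vanishes there, the first step bounds its averages at distance $\rho$ by $C\rho^{\beta}$, where
\[
\beta=\frac{q-2s}{q-1}.
\]
For $q>\frac{s}{1-s}$ we have $\beta>s$, which contradicts the Hopf lemma. At the endpoint $\beta=s$, and the other two steps are needed. They show that each scale adds a definite amount to the quotient $u/\delta^s$, which therefore cannot stay bounded.

\smallskip

The first step is related to the H\"older estimates for equations with a dominating gradient term; see \cite{CLP,DP} for local operators and \cite{BKLT}, where the exponent $\beta$ appears, for nonlocal ones. Reaching a point along a path of unbounded speed is a device from the control-theoretic proofs of such estimates \cite{CR}.

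\smallskip

Section \ref{sec:moving} contains a differential inequality for averages over moving balls. The three theorems are proved in Section \ref{sec:loss}, and their sharpness in Section \ref{sec:sharp}. The appendix, Section \ref{sec:appendix}, treats viscosity supersolutions.

\subsection*{Notation}
\begin{itemize}
\item $\fl u(x)=c_{N,s}\,{\rm p.v.}\int_{\re^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy$, with the usual constant $c_{N,s}>0$. The gradient is taken in the space variables only.
\item $\omega(x)=(1+|x|)^{-N-2s}$ and $q'=\frac{q}{q-1}$.
\item $\delta$ and $\delta_B$ are the distances to $\partial\Omega$ and to the boundary of a ball $B$.
\item $c$ and $C$ are positive constants, independent of $u$, which may change from line to line.
\end{itemize}

\section{Averages over moving balls}\label{sec:moving}

Fix a unit vector $e$ and let $B=B_R(Re)$, so that $0\in\partial B$. Given a compact interval $I$, we call $u$ a \emph{regular supersolution} in $B\times I$ if $0\leq u\in C^\infty(\re^N\times I)$, $u$ has compact support, and $u_t+\fl u\geq|\nabla u|^q$ pointwise in $B\times I$.

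Fix also a radial function $0\leq\phi\in C_c^\infty(B_1(0))$ with $\int\phi=1$.

\begin{lemma}\label{lem:bump}
There are $\Lambda,c_0>0$ such that $\fl\phi\leq\Lambda\phi-c_0\,\omega$ in $\re^N$.
\end{lemma}

\begin{proof}
If $\phi(x)=0$, then
\[
\fl\phi(x)=-c_{N,s}\int\frac{\phi(y)}{|x-y|^{N+2s}}\,dy\leq-c_{N,s}\,\omega(x).
\]
Take $c_0=c_{N,s}/2$. Since $\fl\phi$ is continuous, the set $\{\fl\phi+c_0\omega\geq0\}$ is a compact subset of $\{\phi>0\}$. The inequality follows for $\Lambda$ large.
\end{proof}

For $0<\rho\leq R/2$ we put
\[
K_\rho=B_\rho(2\rho e),\qquad \phi_\rho(x)=\rho^{-N}\phi\left(\frac{x}{\rho}-2e\right).
\]
The function $\phi_\rho$ is a probability density supported in $K_\rho$, and it satisfies $\fl\phi_\rho\leq\Lambda\rho^{-2s}\phi_\rho$ in $\re^N$. Moreover,
\begin{equation}\label{geom}
K_\rho\subset B,\qquad \delta_B(x)\geq\rho\quad\text{and}\quad|x|\leq3\rho\quad\text{for }x\in K_\rho.
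\end{equation}
We will work with the averages
\[
A(\rho,t)=\int u(x,t)\phi_\rho(x)\,dx,\qquad D(\rho,t)=\int|\nabla u(x,t)|^q\phi_\rho(x)\,dx.
\]

\begin{lemma}\label{lem:moving}
Let $u$ be a regular supersolution in $B\times I$, and let $\rho=\rho(t)\in(0,R/2]$ be of class $C^1$ on a subinterval of $I$. With $A$ and $D$ evaluated at $(\rho(t),t)$, we have
\[
\frac{dA}{dt}+\Lambda\rho^{-2s}A\geq D-3|\rho'|D^{1/q}\geq-(3|\rho'|)^{q'}.
\]
\end{lemma}

\begin{proof}
Since $u\geq0$ in the whole space,
\[
\int u_t\,\phi_\rho\geq D-\int u\,\fl\phi_\rho\geq D-\Lambda\rho^{-2s}A.
\]
On the other hand, $\partial_\rho\phi_\rho=-\rho^{-1}\operatorname{div}(x\phi_\rho)$. By \eqref{geom} and H\"older's inequality,
\[
\left|\int u\,\partial_\rho\phi_\rho\right|=\left|\int\frac{x\cdot\nabla u}{\rho}\,\phi_\rho\right|\leq3D^{1/q}.
\]
The first inequality follows from the chain rule, and the second from Young's inequality.
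\end{proof}

\section{Loss of the Dirichlet condition}\label{sec:loss}

We first make precise the notions used in the Introduction.

\begin{definition}\label{def:sol}
A \emph{supersolution} in $\Omega\times(0,T)$ is a measurable function $u\geq0$ on $\re^N\times(0,T)$ such that $u\,\omega\in L^1(\re^N\times I)$ for every compact $I\subset(0,T)$, $|\nabla u|\in L^q_{\rm loc}(\Omega\times(0,T))$, and
\[
\iint u\left(-\varphi_t+\fl\varphi\right)\geq\iint|\nabla u|^q\varphi\qquad\forall\,0\leq\varphi\in C_c^\infty(\Omega\times(0,T)).
\]
A \emph{solution} to \eqref{P} is a function $0\leq u\in L^1(\Omega\times(0,T))$, extended by zero outside $\Omega$, such that $|\nabla u|\in L^q_{\rm loc}(\Omega\times[0,T))$,
\begin{equation}\label{weak}
\iint u\left(-\varphi_t+\fl\varphi\right)=\iint\left(|\nabla u|^q+\lambda f\right)\varphi+\lambda\int u_0\,\varphi(\cdot,0)\qquad\forall\,\varphi\in C_c^\infty(\Omega\times[0,T)),
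\end{equation}
and, for a.e.\ $t$, the function $u(\cdot,t)$ either belongs to $W_0^{1,1}(\Omega)$ or is continuous in $\re^N$. A solution to \eqref{S} is a time-independent solution to \eqref{P}, with $u_0=u/\lambda$.
\end{definition}

\begin{remark}\label{rem:inf}
The only consequence of the boundary condition that we use is
\begin{equation}\label{infzero}
\essinf_\Omega u(\cdot,t)=0\quad\text{for a.e.\ }t.
\end{equation}
This is clear in the continuous case. If $v\in W_0^{1,1}(\Omega)$ and $v\geq k>0$, then the constant $k=\min\{v,k\}$ belongs to $W_0^{1,1}(\Omega)$, against Poincar\'e's inequality. In particular, our results apply to the nonnegative solutions in $L^q(0,T;W_0^{1,q}(\Omega))$ considered in \cite{APPS}.
\end{remark}

In the next two subsections, $\tau>0$ is fixed, $u$ is a regular supersolution in $B\times[-\tau,0]$, and
\[
\eta=u(0,0).
\]
The constants depend only on $N,s,q,R,\tau$. Our goal is to bound $\eta$ from below.

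\subsection{A priori estimates near a boundary point}\text{}

\smallskip

We begin with the local estimate, which uses only that the gradient term dominates the diffusion.

\begin{lemma}\label{lem:local}
Let $q>2s$. For all $0<\rho\leq R/2$ and $0<\sigma\leq\tau$,
\[
A(\rho,-\sigma)\leq e^{C\sigma\rho^{-2s}}\left(\eta+C\rho^{q'}\sigma^{1-q'}\right).
\]
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\frac1q<\kappa<\frac1{2s}$, and let $r(t)=\rho\,(|t|/\sigma)^\kappa$ for $-\sigma\leq t<0$. Since $2s\kappa<1$ and $(\kappa-1)q'>-1$,
\[
\int_{-\sigma}^0\Lambda r^{-2s}\,dt=C\sigma\rho^{-2s},\qquad\int_{-\sigma}^0(3|r'|)^{q'}dt=C\rho^{q'}\sigma^{1-q'}.
\]
Let $E(t)=\exp\int_{-\sigma}^t\Lambda r^{-2s}$. By Lemma \ref{lem:moving},
\[
\frac{d}{dt}\big(E(t)A(r(t),t)\big)\geq-E(0)(3|r'(t)|)^{q'}.
\]
We integrate over $(-\sigma,0)$ and use that $A(r(t),t)\to\eta$ as $t\to0^-$.
\end{proof}

From now on we follow a path adapted to the scaling of $\partial_t+\fl$. Set
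\[
\rho(\sigma)=(4\Lambda\sigma)^{\frac1{2s}},\qquad\sigma_0=\min\left\{1,\frac\tau2,\frac{(R/2)^{2s}}{4\Lambda}\right\},
\]
and, for $0<\sigma\leq\sigma_0$,
\[
a(\sigma)=A(\rho(\sigma),-\sigma),\qquad g(\sigma)=D(\rho(\sigma),-\sigma).
\]
Observe that $\frac{q'}{2s}+1-q'=\frac{\beta}{2s}$. Hence, if $q>2s$, Lemma \ref{lem:local} gives
\begin{equation}\label{upper}
a(\sigma)\leq C\left(\eta+\sigma^{\frac{\beta}{2s}}\right).
\end{equation}
Since $\Lambda\rho(\sigma)^{-2s}=\frac1{4\sigma}$, Lemma \ref{lem:moving} with $t=-\sigma$ gives
\begin{equation}\label{hardy}
a'(\sigma)\leq\frac{a(\sigma)}{4\sigma}+C\sigma^{\frac1{2s}-1}g(\sigma)^{1/q}.
\end{equation}
This inequality will play the role of the weighted Hardy inequality. For that purpose it is essential that the coefficient $\frac14$ is smaller than $\frac12$.

\smallskip

The next lemma is our substitute for the inequality of Brezis and Cabr\'e. Let $p_B$ be the Dirichlet heat kernel of $\fl$ in $B$. By a theorem of Chen, Kim and Song \cite[Theorem 1.1]{CKS}, for $0<t\leq\tau$ and $x,y\in B$,
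\begin{equation}\label{kernel}
p_B(t,x,y)\geq c\,\min\left\{1,\frac{\delta_B(x)^s}{\sqrt t}\right\}\min\left\{1,\frac{\delta_B(y)^s}{\sqrt t}\right\}\min\left\{t^{-\frac N{2s}},\frac{t}{|x-y|^{N+2s}}\right\}.
\end{equation}

\begin{lemma}\label{lem:BC}
For every $0<\sigma\leq\sigma_0$,
\[
a(\sigma)\geq c\,\sigma^{1/2}\left(A(R/2,-\tau)+\int_{2\sigma}^{\sigma_0}\frac{g(r)}{r^{1/2}}\,dr\right),
\]
where the integral is omitted if $2\sigma>\sigma_0$.
\end{lemma}

\begin{proof}
We apply Dynkin's formula to $u$ and the $2s$-stable process stopped on leaving $B$. The exterior values of $u$ are nonnegative, so we may discard their contribution. For $x\in B$ we obtain
\begin{equation}\label{duhamel}
u(x,-\sigma)\geq\int_Bp_B(\tau-\sigma,x,y)u(y,-\tau)\,dy+\int_\sigma^\tau\!\!\int_Bp_B(r-\sigma,x,y)|\nabla u(y,-r)|^q\,dy\,dr.
\end{equation}
Let $x\in K_{\rho(\sigma)}$, so that $\delta_B(x)^s\geq c\,\sigma^{1/2}$ by \eqref{geom}. Since $\tau-\sigma\in[\tau/2,\tau]$, estimate \eqref{kernel} yields
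\[
p_B(\tau-\sigma,x,y)\geq c\,\sigma^{1/2}\phi_{R/2}(y).
\]
Next let $2\sigma\leq r\leq\sigma_0$ and $y\in K_{\rho(r)}$. Then $r-\sigma\in[r/2,r]$, $\delta_B(y)^s\geq c\,r^{1/2}$ and $|x-y|\leq6\rho(r)$. Therefore,
\[
p_B(r-\sigma,x,y)\geq c\left(\frac\sigma r\right)^{1/2}\rho(r)^{-N}\geq c\left(\frac\sigma r\right)^{1/2}\phi_{\rho(r)}(y).
\]
We insert both bounds in \eqref{duhamel} and integrate against $\phi_{\rho(\sigma)}(x)$.
\end{proof}

\subsection{A priori lower bounds}\text{}

\smallskip

We now combine \eqref{upper}, \eqref{hardy} and Lemma \ref{lem:BC}. Note that
\[
\beta-s=\frac{q(1-s)-s}{q-1}.
\]
Note also that $q\geq\frac{s}{1-s}$ implies $q>2s$. Indeed, $\frac{s}{1-s}>2s$ if $s>\frac12$, while $q>1\geq2s$ otherwise.

\begin{proposition}\label{prop:key}
Suppose that $A(R/2,-\tau)\geq m>0$.
\begin{enumerate}
\item If $q>2s$, then $\eta\geq c\,m-C$.
\item If $q>\frac{s}{1-s}$ and $m\leq1$, then $\eta\geq c\,m^{\frac{\beta}{\beta-s}}$.
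\item If $q=\frac{s}{1-s}$ and $m\leq1$, then $\eta\geq\exp(-C\,m^{1-q})$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Proof of (1).} This is Lemma \ref{lem:local} with $\rho=R/2$ and $\sigma=\tau$.

\smallskip

{\bf Proof of (2).} By Lemma \ref{lem:BC} and \eqref{upper},
\[
c\,m\leq\eta\,\sigma^{-1/2}+\sigma^{\frac{\beta-s}{2s}}\qquad\forall\,\sigma\in(0,\sigma_0].
\]
Take $\sigma=\varepsilon m^{\frac{2s}{\beta-s}}$, with a constant $\varepsilon\leq\sigma_0$ so small that the last term is at most $c\,m/2$. Then $\eta\geq\frac c2\,m\,\sigma^{1/2}$, which is the claim.

\smallskip

{\bf Proof of (3).} Now $\beta=s$. Let $\ell>1$ be any number such that
\begin{equation}\label{ell}
\eta^2\leq\sigma_0e^{-\ell}.
\end{equation}
We will show that $\ell\leq C_*m^{1-q}$ for some constant $C_*$. Then \eqref{ell} must fail for $\ell=(C_*+2)m^{1-q}$, and (3) follows because $m\leq1$.

\smallskip

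\noindent{\bf Step 1: logarithmic variables.} For $\theta\in[0,\ell]$ we write $\sigma=\sigma_0e^{-\theta}$ and
\[
Y(\theta)=\sigma^{-1/2}a(\sigma),\qquad h(\theta)=\sigma^{1/2}g(\sigma),\qquad Z(\theta)=m+\int_0^\theta h.
\]
By \eqref{upper} and \eqref{ell}, there is a constant $K$ such that $Y\leq K$ in $[0,\ell]$. By Lemma \ref{lem:BC}, there is a constant $c_1>0$ such that
\begin{equation}\label{YZ}
c_1Z(\theta)\leq Y(\theta+1)\leq K\qquad\forall\,\theta\in[0,\ell-1].
\end{equation}
Finally, $\frac1{2s}-\frac12=\frac1{2q}$, so \eqref{hardy} becomes
\begin{equation}\label{Yode}
Y'=\frac12Y-\sigma^{1/2}a'(\sigma)\geq\frac14Y-C\,h^{1/q}.
\end{equation}

\smallskip

\noindent{\bf Step 2: the length needed to double $Z$.} Let $[\theta_1,\theta_2]\subset[0,\ell-1]$ and $b=Z(\theta_1)$, and suppose that $Z(\theta_2)\leq2b$. We claim that $L=\theta_2-\theta_1$ satisfies
\begin{equation}\label{doubling}
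L\leq C\,b^{1-q}.
\end{equation}
Since $b\leq K/c_1$, we may assume that $L\geq4$. Multiply \eqref{Yode} by $e^{-\theta/4}$ and integrate up to $\theta_2$. For $\theta\in[\theta_1+1,\theta_2]$, using \eqref{YZ} and that $Z$ is nondecreasing, we get
\[
c_1b\leq Y(\theta)\leq Ke^{-(\theta_2-\theta)/4}+C\int_\theta^{\theta_2}e^{-(\xi-\theta)/4}h(\xi)^{1/q}\,d\xi.
\]
We integrate this over $[\theta_1+1,\theta_1+L/2]$, an interval of length at least $L/4$. Since $\int_{\theta_1}^{\theta_2}h\leq b$, Fubini's theorem and H\"older's inequality give
\[
\frac{c_1}{4}\,bL\leq4Ke^{-L/8}+C\int_{\theta_1}^{\theta_2}h^{1/q}\leq4Ke^{-L/8}+CL^{1/q'}b^{1/q}.
\]
If the second term on the right is the larger one, then $L^{1/q}\leq Cb^{-1/q'}$, which is \eqref{doubling}. Otherwise $e^{L/8}\leq C/b$, and hence $L\leq8\log(C/b)\leq Cb^{1-q}$.

\smallskip

\noindent{\bf Step 3: conclusion.} The function $Z$ is continuous and nondecreasing, and $Z(0)=m$. We cut $[0,\ell-1]$ at the first points where $Z$ takes the values $2^km$, $k\geq1$. Applying \eqref{doubling} to each piece, we obtain
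\[
\ell-1\leq C\sum_{k\geq0}(2^km)^{1-q}\leq C\,m^{1-q}.
\]
As $m\leq1$, this gives $\ell\leq C_*m^{1-q}$.
\end{proof}

\subsection{Proof of the main results and consequences}\text{}

\smallskip

It remains to remove the regularity assumption. This is possible because the gradient term is convex.

\begin{proof}[Proof of the estimates in Theorems \ref{thm:lower} and \ref{thm:large}]
Let $u$ be a supersolution with $M(u)>0$; if $M(u)=0$ there is nothing to prove. Let $(x_0,t_0)\in\Omega\times(t_2,T)$ be a Lebesgue point of $u$, and put $\tau=t_2-t_1$.

By \eqref{H}, $x_0$ lies in a ball $B_{3R}(z)\subset\Omega$. Let $e$ be a unit vector with $z-x_0=|z-x_0|e$, and let $B=B_R(x_0+Re)$. Then $x_0\in\partial B$. The centers of $B$ and $B_{3R}(z)$ are less than $2R$ apart, so $\overline B\subset\Omega$.

Let $J_\varepsilon$ be a standard mollifier in $(x,t)$, and let $\chi\in C_c^\infty(\re^N)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near the origin. We define
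\[
u_\varepsilon(x,t)=\chi(\varepsilon x)\,(u*J_\varepsilon)(x,t).
\]
Fix $t_*\in(0,t_1)$. For small $\varepsilon$, Definition \ref{def:sol} and Jensen's inequality give
\[
(\partial_t+\fl)(u*J_\varepsilon)\geq|\nabla u|^q*J_\varepsilon\geq|\nabla(u*J_\varepsilon)|^q\quad\text{in }B\times[t_*,t_0].
\]
The cutoff equals $1$ near $\overline B$ and lowers the function elsewhere, so it can only increase $\fl$ in $B$. Thus $u_\varepsilon$ is a regular supersolution in $B\times[t_*,t_0]$.

Let $\psi(x)=\phi_{R/2}(x-x_0)$. Since $\Omega$ is bounded, Lemma \ref{lem:bump} gives $\fl\psi\leq C\psi-c\,\omega$, with constants independent of $x_0$. Hence
\[
\frac{d}{dt}\int u_\varepsilon\psi+C\int u_\varepsilon\psi\geq c\int u_\varepsilon\,\omega.
\]
As $t_0-\tau\geq t_1$, it follows that
\[
\int u_\varepsilon(x,t_0-\tau)\psi(x)\,dx\geq c\,e^{-CT}\int_{t_*}^{t_1}\!\!\int u_\varepsilon\,\omega.
\]
Let $0<M'<M(u)$. By Fatou's lemma, the last double integral exceeds $M'$ if $t_*$ is small and then $\varepsilon$ is small.

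We translate $(x_0,t_0)$ to the origin and apply Proposition \ref{prop:key} to $u_\varepsilon$. In item (1) we take $m=cM'$, and in items (2) and (3) we take $m=c\min\{1,M'\}$, with $c\leq1$. Then we let $\varepsilon\to0$ and $M'\to M(u)$. Since $u_\varepsilon(x_0,t_0)\to u(x_0,t_0)$ and $\frac{\beta}{\beta-s}=\frac{q-2s}{q(1-s)-s}$, we obtain the stated estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the last assertion of Theorem \ref{thm:large}]
By \eqref{D}, there is a function $0\leq\varphi\in C_c^\infty(\Omega\times[0,T))$ such that
\[
d=\iint f\varphi+\int u_0\,\varphi(\cdot,0)>0.
\]
For \eqref{S} we take $\varphi(\cdot,0)=0$, so that $d$ depends only on $f$. Choose $0<t_1<t_2<T$ such that $\varphi=0$ for $t\geq t_1$.

Let $u$ be a solution. Since $|-\varphi_t+\fl\varphi|\leq C\omega$, identity \eqref{weak} gives $CM(u)\geq\lambda d$. Moreover, $u$ is a supersolution. If $q\geq\frac{s}{1-s}$, Theorem \ref{thm:lower} shows that $u$ is bounded away from zero in $\Omega\times(t_2,T)$. If $q>2s$ and $\lambda$ is large, the estimate in Theorem \ref{thm:large} shows the same. In both cases \eqref{infzero} is violated.
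\end{proof}

For continuous solutions, no assumption on the domain is needed.

\begin{corollary}\label{cor:open}
Let $q>1$, $q\geq\frac{s}{1-s}$, and let $\Omega\subset\re^N$ be any open set with nonempty boundary. If a supersolution is continuous in $\overline\Omega\times(0,T)$ and vanishes on $\partial\Omega\times(0,T)$, then it vanishes a.e.\ in $\re^N\times(0,T)$.
\end{corollary}

\begin{proof}
Otherwise $M(u)>0$ for some $t_1<T$. Given $x\in\Omega$, the ball $B_{\delta(x)}(x)$ satisfies \eqref{H} and touches $\partial\Omega$. By Theorem \ref{thm:lower}, applied in this ball, $u$ is positive at the contact point for $t>t_2$.
\end{proof}

\begin{remark}
Lower order terms do not change the picture. Suppose that $u\geq0$ and $u_t+\fl u\geq\mu_0|\nabla u|^q-Lu$, with $\mu_0>0$ and $L\geq0$. Then $\mu_0^{1/(q-1)}e^{L(t-T)}u$ is a supersolution. Thus Theorem \ref{thm:main} holds for right hand sides of the form $c(x)u+\mu(x)|\nabla u|^q+\lambda f$, with $c,\mu\in L^\infty(\Omega)$ and $\mu\geq\mu_0$. These include the fractional version of the nonsingular problem in \cite{LM}.
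\end{remark}

\section{Sharpness of the exponents and of the estimates}\label{sec:sharp}

Existence below the break point is due to \cite{AP,APPS}. We recall a short argument for the stationary problem with bounded data, so as to have both halves of the classification in the same setting.

\begin{proposition}\label{prop:exist}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $0\lneqq f\in L^\infty(\Omega)$ and $1<q<\frac{s}{1-s}$. Then \eqref{S} has a solution in $W_0^{1,q}(\Omega)\cap C(\re^N)$ for all small $\lambda>0$.
\end{proposition}

\begin{proof}
We have $s>\frac12$ and $k=q(1-s)<s$. Let $G$ be the Green operator of $\fl$ in $\Omega$, and write $\|h\|=\|\delta^kh\|_{L^\infty(\Omega)}$. Since $k<s$, it is known that $|Gh|\leq C\|h\|\delta^s$ (see \cite{AGV}). Since $2s>1$, the interior estimate \cite[Corollary 2.5]{RS} states that
\[
\|v\|_{C^1(B_{1/2})}\leq C\left(\|v\,\omega\|_{L^1(\re^N)}+\|v\|_{L^\infty(B_2)}+\|\fl v\|_{L^\infty(B_2)}\right).
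\]
Applied to $v(y)=Gh(x+\delta(x)y/4)$, it gives $|\nabla Gh(x)|\leq C\|h\|\delta(x)^{s-1}$. Hence the map $\mathcal Th=|\nabla Gh|^q+\lambda f$ satisfies
\[
\|\mathcal Th\|\leq C\|h\|^q+C\lambda,\qquad\|\mathcal Th_1-\mathcal Th_2\|\leq C(\|h_1\|+\|h_2\|)^{q-1}\|h_1-h_2\|.
\]
For small $\lambda$ it is a contraction of the set $\{h\geq0,\ \|h\|\leq2C\lambda\}$. If $h$ is its fixed point, then $u=Gh$ solves \eqref{S}. Moreover, $0\leq u\leq C\delta^s$ and $|\nabla u|^q\leq C\delta^{-k}\in L^1(\Omega)$.
\end{proof}

Together with Theorems \ref{thm:main} and \ref{thm:large}, this gives the following.

\begin{corollary}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $0\lneqq f\in L^\infty(\Omega)$ and $q>1$. Problem \eqref{S} has a solution for some $\lambda>0$ if and only if $q<\frac{s}{1-s}$. If $2s<q<\frac{s}{1-s}$, it has a solution for small $\lambda$ and none for large $\lambda$.
\end{corollary}

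Finally, we show that the estimates in Theorems \ref{thm:lower} and \ref{thm:large} cannot be improved.

\begin{proposition}\label{prop:optimal}
Let $\Omega=B_1(0)$ and $q>1$.
\begin{enumerate}
\item If $q\leq2s$, there are time-independent supersolutions, continuous in $\re^N$ and zero outside $\Omega$, with $M(u)$ arbitrarily large.
\item If $q\geq\frac{s}{1-s}$, then for each small $\varepsilon>0$ there is a time-independent supersolution, zero outside $\Omega$, such that $c\,\varepsilon\leq M(u)\leq C\varepsilon$ and
\[
\essinf_\Omega u\leq
\begin{cases}
C\,\varepsilon^{\frac{q-2s}{q(1-s)-s}}&\text{if }q>\frac{s}{1-s},\\[1mm]
\exp(-c\,\varepsilon^{1-q})&\text{if }q=\frac{s}{1-s}.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi(x)=(1-|x|^2)_+^s$. By \cite{Ge}, $\fl\Psi$ is a positive constant in $\Omega$. Let $F$ be continuous, concave and nondecreasing on $[0,1]$, smooth on $(0,1]$, with $F(0)=0$, and put $w=F(\Psi)$.

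Fix $x\in\Omega$ and write $z=\Psi(x)$. By concavity, as in the inequality of C\'ordoba and C\'ordoba \cite{CC},
\[
w(x)-w(y)\geq F'(z)(\Psi(x)-\Psi(y))\qquad\forall\,y\in\re^N.
\]
For $y\notin\Omega$ the two sides differ by $F(z)-zF'(z)\geq0$. Since $\int_{\re^N\setminus\Omega}|x-y|^{-N-2s}dy\geq c\,z^{-2}$, we deduce that
\[
\fl w(x)\geq c\,(F(z)-zF'(z))\,z^{-2}.
\]
Also $|\nabla\Psi(x)|\leq2z^{1-1/s}$. Put $\nu=q(1-s)/s$. There is thus a constant $C_1$ such that $\fl w\geq|\nabla w|^q$ at $x$ whenever
\begin{equation}\label{Fcond}
F(z)-zF'(z)\geq C_1F'(z)^qz^{2-\nu}.
\end{equation}

{\bf Proof of (1).} For $F(z)=Lz^\gamma$, with $L>0$ and $0<\gamma<1$, condition \eqref{Fcond} reads
\[
1-\gamma\geq C_1L^{q-1}\gamma^qz^{\gamma(q-1)+2-q/s}.
\]
The exponent of $z$ is positive. So, for any $L$, the condition holds in $(0,1]$ if $\gamma$ is small. Moreover, $w\geq L\Psi$.

\smallskip

{\bf Proof of (2).} Suppose first that $\nu>1$. Fix $\gamma\in(0,1)$ with $\gamma\geq2-\nu$, and let
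\[
z_*^{\nu-1}=\frac{2^qC_1}{1-\gamma}\,\varepsilon^{q-1},\qquad F(z)=\varepsilon\left(z+z_*^{1-\gamma}z^\gamma\right).
\]
For $z\in[z_*,1]$ we have $F'(z)\leq2\varepsilon$ and
\[
F(z)-zF'(z)=(1-\gamma)\varepsilon z_*^{1-\gamma}z^\gamma\geq(1-\gamma)\varepsilon z_*^{\nu-1}z^{2-\nu}=C_1(2\varepsilon)^qz^{2-\nu}.
\]
So \eqref{Fcond} holds in $[z_*,1]$, and $F(z_*)=2\varepsilon z_*=C\varepsilon^{\frac{q-2s}{q(1-s)-s}}$.

Suppose now that $\nu=1$, and let
\[
k=C_1e^q\varepsilon^{q-1},\qquad z_*=e^{-1/k},\qquad F(z)=\varepsilon z^{1-k}.
\]
For $z\in[z_*,1]$ we have $F'(z)\leq e\varepsilon$ and $F(z)-zF'(z)\geq k\varepsilon z=C_1(e\varepsilon)^qz$. Again \eqref{Fcond} holds in $[z_*,1]$, and $F(z_*)=e\,\varepsilon\,e^{-1/k}$.

In both cases $\varepsilon\Psi\leq w\leq2\varepsilon$, and $w$ is a supersolution in the ball $\{\Psi>z_*\}$. The radius $r$ of this ball lies in $(\frac12,1)$ for small $\varepsilon$. The inequality $\fl w\geq|\nabla w|^q$ is invariant under the scaling $w\mapsto r^{-\beta}w(r\,\cdot)$, and it is preserved if the exterior values are replaced by zero. Therefore the function equal to $r^{-\beta}w(rx)$ in $\Omega$, and to zero elsewhere, has the required properties.
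\end{proof}

\section{Appendix: Viscosity supersolutions}\label{sec:appendix}

Let $u:\re^N\times(0,T)\to[0,\infty)$ be bounded and lower semicontinuous. Recall that $u$ is a viscosity supersolution of \eqref{ineq} if the following holds. Whenever a $C^2$ function $\varphi$ touches $u$ from below at $(x,t)\in\Omega\times(0,T)$ in a neighborhood $U$ of that point, the function equal to $\varphi$ in $U$ and to $u$ elsewhere satisfies \eqref{ineq} at $(x,t)$.

\begin{proposition}
The estimates in Theorems \ref{thm:lower} and \ref{thm:large} hold, at every point of $\Omega\times(t_2,T)$, for bounded nonnegative viscosity supersolutions.
\end{proposition}

\begin{proof}
Consider the inf-convolutions
\[
u^k(x,t)=\inf_{(y,r)\in\re^N\times(0,T)}\left\{u(y,r)+k|x-y|^2+k|t-r|^2\right\}.
\]
They are nonnegative, bounded, Lipschitz and semiconcave, and they increase pointwise to $u$. Fix an open set $V\subset\subset\Omega\times(0,T)$. Since \eqref{ineq} is invariant under translations and under addition of constants, $u^k$ is a viscosity supersolution in $V$ for large $k$. By Alexandrov's theorem, $u^k$ is twice differentiable a.e., so it satisfies \eqref{ineq} a.e.\ in $V$.

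Semiconcavity and boundedness give
\[
2u^k(x,t)-u^k(x+y,t)-u^k(x-y,t)\geq-C_k\min\{1,|y|^2\}.
\]
Hence Tonelli's theorem applies, and $\iint\varphi\,\fl u^k=\iint u^k\fl\varphi$ for all $0\leq\varphi\in C_c^\infty(V)$. Thus $u^k$ satisfies \eqref{ineq} in $V$ in the sense of distributions.

The proof of the estimates at a point $(x_0,t_0)$ uses \eqref{ineq} only near the compact set $\overline B\times[t_*,t_0]$. It therefore applies to $u^k$ for large $k$, with the same constants, and every point is a Lebesgue point of $u^k$. We conclude by monotone convergence.
\end{proof}

In particular, if $q\geq\frac{s}{1-s}$, a nonnegative generalized solution in the sense of \cite{BT} with a nontrivial continuous initial datum is bounded away from zero in $\Omega$ at every positive time.

\begin{thebibliography}{99}

\bibitem{AGV} N. Abatangelo, D. G\'omez-Castro, J. L. V\'azquez, \emph{Singular boundary behaviour and large solutions for fractional elliptic equations}, J. Lond. Math. Soc. 107 (2023).

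\bibitem{AP} B. Abdellaoui, I. Peral, \emph{Towards a deterministic KPZ equation with fractional diffusion: the stationary problem}, Nonlinearity 31 (2018), 1260--1298.

\bibitem{APPS} B. Abdellaoui, I. Peral, A. Primo, F. Soria, \emph{On the KPZ equation with fractional diffusion: global regularity and existence results}, J. Differential Equations 312 (2022), 65--147.

\bibitem{AlP} N. Alaa, M. Pierre, \emph{Weak solutions of some quasilinear elliptic equations with data measures}, SIAM J. Math. Anal. 24 (1993), 23--35.

\bibitem{BCI} G. Barles, E. Chasseigne, C. Imbert, \emph{On the Dirichlet problem for second-order elliptic integro-differential equations}, Indiana Univ. Math. J. 57 (2008), 213--246.

\bibitem{BD} G. Barles, F. Da Lio, \emph{On the generalized Dirichlet problem for viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004), 53--75.

\bibitem{BKLT} G. Barles, S. Koike, O. Ley, E. Topp, \emph{Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians}, Calc. Var. Partial Differential Equations 54 (2015), 539--572.

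\bibitem{BT} G. Barles, E. Topp, \emph{Existence, uniqueness, and asymptotic behavior for nonlocal parabolic problems with dominating gradient terms}, SIAM J. Math. Anal. 48 (2016), 1512--1547.

\bibitem{BC} H. Brezis, X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni, A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CR} P. Cardaliaguet, C. Rainer, \emph{H\"older regularity for viscosity solutions of fully nonlinear, local or nonlocal, Hamilton--Jacobi equations with superquadratic growth in the gradient}, SIAM J. Control Optim. 49 (2011), 555--573.

\bibitem{CKS} Z.-Q. Chen, P. Kim, R. Song, \emph{Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1307--1329.

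\bibitem{CC} A. C\'ordoba, D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{DP} A. Dall'Aglio, A. Porretta, \emph{Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Ge} R. K. Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961), 75--90.

\bibitem{LM} S. L\'opez-Mart\'inez, \emph{A singularity as a break point for the multiplicity of solutions to quasilinear elliptic problems}, arXiv:1903.07894.

\bibitem{PS} A. Porretta, Ph. Souplet, \emph{Analysis of the loss of boundary conditions for the diffusive Hamilton--Jacobi equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1913--1923.

\bibitem{QR} A. Quaas, A. Rodr\'iguez, \emph{Analysis of the attainment of boundary conditions for a nonlocal diffusive Hamilton--Jacobi equation}, Discrete Contin. Dyn. Syst. 38 (2018), 5221--5243.

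\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{So} Ph. Souplet, \emph{A priori estimates and bifurcation of solutions for a noncoercive elliptic equation with critical growth in the gradient}, arXiv:1411.0884.

\end{thebibliography}

\end{document}
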